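\documentclass[11pt]{amsart}
\title{The distribution of the number of groups of order $n$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\usepackage{amsmath,amssymb,amsthm,microtype,geometry,parskip,enumitem}
\usepackage[utf8]{inputenc}
\setlist[enumerate]{parsep=0pt,label={\rm(\roman*)}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\begin{abstract}
Let $G(n)$ be the number of groups of order $n$. Erd\H{o}s, Murty, and Murty
found the size of $\log G(n)$ for almost all squarefree $n$. We treat arbitrary
$n$ and obtain an asymptotic formula for $G(n)$ itself, valid on a set of
density $1$. Almost all groups of such an order are metabelian with elementary
abelian Sylow subgroups. We also estimate both tails of the distribution of
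$G(n)$. For example, the number of $n\le x$ with $G(n)>n$ is
\[ x\exp\bigl(-(\kappa+o(1))(\log x)^{1/3}\bigr),\qquad
\kappa=3\bigl(\tfrac12(\log 2)^2\bigr)^{1/3}=1.86\ldots. \]
\end{abstract}

\maketitle

\section{Introduction}
Let $G(n)$ denote the number of groups of order $n$, up to isomorphism. For a
prime $p$, let $w_p=w_p(n)$ be the number of distinct primes $q\mid n$ with
$q\equiv1\pmod p$. H\"older \cite{holder} showed in 1895 that for squarefree $n$,
\begin{equation}\label{eq:holder}
G(n)=\sum_{d\mid n}\ \prod_{p\mid n/d}\frac{p^{w_p(d)}-1}{p-1}.
\end{equation}
At the other extreme, Higman \cite{higman} and Sims \cite{sims} proved that
$\log G(p^e)\sim\frac{2}{27}e^3\log p$ as $e\to\infty$, and Pyber \cite{pyber}
gave a corresponding upper bound for every $n$. How large is $G(n)$ when $n$ is
chosen at random?

For squarefree $n$ a good deal is known. Erd\H{o}s \cite{erdos} showed that
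$G(n)=1$ for $(e^{-\gamma}+o(1))x/\log\log\log x$ integers $n\le x$. Murty and
Murty \cite{MM} estimated the average of $\log G(n)$ over squarefree $n$, and
Erd\H{o}s, Murty, and Murty \cite{EMM} proved that
\begin{equation}\label{eq:EMM}
\log G(n)=(1+o(1))\log\log n\sum_{p\mid n}\frac{\log p}{p-1}
\end{equation}
for almost all squarefree $n$. Much less is known when \eqref{eq:holder} is
unavailable. Building on work of Erd\H{o}s and P\'alfy \cite{EP}, Dietrich and
Wilson \cite{DW} showed that for almost all $n$, every group of order $n$ has a
normal cyclic Hall subgroup of small index. Dietrich and Jefferies
\cite[Theorem B]{DJ} recently deduced that
$G(n)\le(\log n)^{(\log\log n)^{O(1)}}$ for almost all cubefree $n$. We
determine $G(n)$ asymptotically, with no restriction on the exponents in $n$.
Here and below, $L=\log\log x$.

\begin{thm}\label{thm:main}
Fix $\epsilon\in(0,\frac12)$. Write each $n\le x$ as $n=ab$, where the primes
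dividing $a$ are at most $L^{1-\epsilon}$ and those dividing $b$ are larger. For
primes $q\mid b$, put $h_q=\prod_{p^e\parallel a,\ p\mid q-1}p^e$. Then for all
but $O_\epsilon(x/L^{1-2\epsilon})$ integers $n\le x$,
\[ G(n)=\bigl(1+O_\epsilon(e^{-L^\epsilon/4})\bigr)
\prod_{p^e\parallel a}\frac{1}{|\GL_e(\F_p)|}\
\prod_{q\mid b}\left(h_q+\frac{q^{w_q}-1}{q-1}\right). \]
For these $n$, all but a proportion $O_\epsilon(e^{-L^\epsilon/4})$ of the groups
of order $n$ have a normal cyclic Hall subgroup of squarefree order, with a
complement that is abelian of squarefree exponent.
\end{thm}

If we ask only for a set of density $1$, the formula simplifies to
\begin{equation}\label{eq:simple}
G(n)\sim\prod_{\substack{p^e\parallel n\\ p\le\log\log n}}
\frac{p^{\,e\,w_p^*(n)}}{|\GL_e(\F_p)|},
\end{equation}
where $w_p^*(n)$ counts the primes $q>\log\log n$ dividing $n$ with
$q\equiv1\pmod p$. The theorem shows that a typical group of a typical order is
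metabelian, with elementary abelian Sylow subgroups. By contrast, when all groups
of order at most $x$ are pooled, recent preprints \cite{LQ,SX} show that almost
all are $2$-groups.

Next we extend \eqref{eq:EMM}, and the mean value of \cite{MM}, to all integers.

\begin{thm}\label{thm:bulk}
On a set of integers of density $1$,
\[ \frac{\log G(n)}{\log\log n}=\sum_{p^e\parallel n}\frac{e\log p}{p-1}+o(1). \]
For each $u\ge0$, the set of $n$ with $G(n)\le(\log n)^u$ has a natural density,
which is a continuous distribution function in $u$. Moreover,
\[ \sum_{n\le x}\log G(n)=xL\sum_p\frac{\log p}{(p-1)^2}+O\bigl(x(\log L)^3\bigr). \]
\end{thm}

It remains to compare $G(n)$ with thresholds that are not fixed powers of
$\log x$. For $A,w\ge0$, set
\begin{equation}\label{eq:Psi}
\Psi_w(A)=\max_{0\le d\le A}\left(\tfrac12d^2(A-d)+dw\right).
\end{equation}

\begin{thm}\label{thm:large}
Suppose that $(\log T)/L\to\infty$ as $x\to\infty$, and that
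$\log T\le\frac17(\log x)^3$. Define $A>0$ by $2^{\Psi_L(A)}=T$. Then
\[ \#\{n\le x: G(n)>T\}=x\cdot2^{-(1+o(1))A}. \]
\end{thm}

\begin{thm}\label{thm:small}
Suppose that $T\ge1$ and that $z:=L/\log(2T)\to\infty$ as $x\to\infty$. Then
\[ \#\{n\le x: G(n)\le T\}\sim e^{-\gamma}x/\log z. \]
\end{thm}

The case $T=1$ of Theorem \ref{thm:small} is Erd\H{o}s's theorem. In Theorem
\ref{thm:large} there is a phase transition, since $\Psi_L(A)=AL$ exactly when
$A\le\sqrt{2L}$. Thus the count there equals
\begin{align*}
&x\exp\bigl(-(1+o(1))(\log T)/L\bigr)&&\text{if }\log T\le\sqrt2\,(\log2)L^{3/2},\\
&x\exp\bigl(-(\kappa+o(1))(\log T)^{1/3}\bigr)&&\text{if }(\log T)/L^{3/2}\to\infty,
\end{align*}
where $\kappa^3=\frac{27}{2}(\log2)^2=6.48\ldots$. Conway, Dietrich, and O'Brien
\cite{CDO} call $n$ \emph{group-abundant} if $G(n)>n$. That such $n$ have density
$0$ can be read off from \cite{DW}. Taking $T=x$, and then $T=x^{1-\delta}$ with
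$\delta$ small, we obtain the following count.

\begin{cor}
There are $x\exp(-(\kappa+o(1))(\log x)^{1/3})$ group-abundant numbers up to $x$.
\end{cor}

Separating the primes below and above $\log\log x$ is an idea of Erd\H{o}s
\cite{erdos}, and our splitting lemma is a variant of those in \cite{EP,DW}. The
main additional points are that one isomorphism type of complement outweighs all
the others, and that the complement has an exponentially decaying chance of being
large, on a logarithmic scale. For Theorem \ref{thm:large} we also adapt Sims's
argument to count $p$-groups weighted by their abelianizations. The
classification of finite simple groups enters through Lemma \ref{lem:quoted}.

\subsection*{Notation}
Throughout, $p,q,r$ denote primes, $x$ is large, and $e_p=e_p(n)$ is the exponent
of $p$ in $n$. Probabilities and means refer to the uniform distribution on the
integers $n\le x$. We write $C_m$ for the cyclic group of order $m$,
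$U(m)=(\Z/m\Z)^\times$, and $E_m=\prod_{p^e\parallel m}C_p^{\,e}$. The terms of
the lower central series of $P$ are $\gamma_i(P)$, and $P'=\gamma_2(P)$. Sums over
groups run over isomorphism classes. Implied constants are absolute, except that
they may depend on $\epsilon$ in \S\ref{sec:main} and on $\delta$ in
\S\S\ref{sec:large}--\ref{sec:rest}.

\section{Lemmata}
The first estimate below is due to Norton \cite{norton} and Pomerance
\cite{pomerance}. The second follows from the Brun--Titchmarsh inequality.

\begin{lem}\label{lem:AP}
For $X\ge16$ and $m\ge1$, the sum of $1/q$ over primes $q\le X$ with
$q\equiv1\pmod m$ equals $(\log\log X+O(\log 2m))/\phi(m)$. It is also
$O((\log\log X)/\phi(m))$.
\end{lem}

\begin{lem}\label{lem:moments}
Let $\mathcal Q$ be a set of primes not exceeding $x$. Put
$\mu=\sum_{q\in\mathcal Q}1/q$, and let $\omega_{\mathcal Q}(n)$ count the primes
of $\mathcal Q$ dividing $n$.
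\begin{enumerate}
\item For $\lambda\ge1$ and $X>0$, we have
$\sum_{n\le X}\lambda^{\omega_{\mathcal Q}(n)}\le Xe^{(\lambda-1)\mu}$.
\item The probability that $\omega_{\mathcal Q}(n)\le\frac23\mu$ is
$O(e^{-\mu/20})$.
\item If $0\le\eta_p\le\frac12$ for all $p$, the mean of $\prod_pp^{\eta_pe_p}$ is
at most $\prod_p\bigl(1+\frac{p^{\eta_p}-1}{p-p^{\eta_p}}\bigr)$.
\end{enumerate}
\end{lem}

For (i) and (iii), write the summand as $\sum_{d\mid n}h(d)$ with $h\ge0$ and
reverse the order of summation. Part (ii) is a case of the Poisson tail bound in
\cite[Chapter 0]{HT}.

We quote four facts from group theory.

\begin{lem}\label{lem:quoted}\
\begin{enumerate}
\item {\rm(Sims \cite{sims})} $G(p^e)\le p^{\frac2{27}e^3+O(e^{8/3})}$.
\item {\rm(Higman \cite{higman}; see \cite[Chapter 4]{BNV})} For $1\le d\le m$, at
least $2^{\frac12d^2(m-d)-2m^2}$ groups of order $2^m$ have $C_2^{\,d}$ as a
quotient.
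\item {\rm(Pyber \cite{pyber})} At most $m^{O(\mu)}$ groups of order $m$ have
prescribed Sylow subgroups, where $\mu$ is the largest exponent in the prime
factorization of $m$.
\item There are $O(X^{1/3})$ nonabelian simple groups of order at most $X$.
\end{enumerate}
\end{lem}

In (ii), Higman's exponent is $\frac12d(d+1)s-d^2-s^2$ for
$s=m-d\le\frac12d(d+1)$, and our assertion is trivial for larger $s$. Part (iv)
follows from the order formulas in the classification. By (i) and (iii),
\begin{equation}\label{eq:crude}
\log G(m)\ll(\log m)^3.
\end{equation}

Call a prime $q$ \emph{passive in $n$} if $q\parallel n$ and $q\nmid r^i-1$ for
every prime power $r^i>1$ dividing $n$. For the next lemma, compare
\cite[Theorem 2.5 and Lemma 2.1]{DW}.

\begin{lem}\label{lem:split}\
\begin{enumerate}
\item Let $\Gamma$ have order $n$. Let $b$ be a product of distinct primes that
are passive in $n$ and divide the order of no nonabelian composition factor of
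$\Gamma$. Then $\Gamma\cong C_b\rtimes H$ for some $H$.
\item If $\gcd(b,h)=1$, the groups $C_b\rtimes_\theta H$ with $|H|=h$ are
classified by the isomorphism type of $H$ and the $\Aut(H)$-orbit of
$\theta\in\Hom(H,U(b))$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $q\mid b$, and let $Q$ be a Sylow $q$-subgroup. In a chief series of $\Gamma$,
the factor $M/N$ of order divisible by $q$ is abelian, so $M=NQ$ and
$q\nmid|N|$. For each $r$ dividing $|N|$, the number of Sylow $r$-subgroups of $N$
is prime to $q$, so $Q$ normalizes one of them, say $R$. If $|R|=r^k$, then every
prime factor of $|\Aut(R)|$ divides $r\prod_{i\le k}(r^i-1)$. Since $q$ is
passive, $Q$ centralizes $R$. This holds for every $r$, so $M=N\times Q$, and $Q$
is normal in $\Gamma$. The product of these subgroups $Q$ is a normal cyclic Hall
subgroup, and (i) follows from the Schur--Zassenhaus theorem.

In (ii), $C_b$ is the only subgroup of order $b$ and its automorphism group is
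abelian. Hence the quotient by $C_b$, and the map from that quotient to $U(b)$,
are invariants of the group. They clearly determine it.
\end{proof}

The following weighted count of $p$-groups is obtained by Sims's method
\cite{sims} (see also \cite[Chapter 5]{BNV}).

\begin{lem}\label{lem:pgroups}
For all $p$, $e\ge1$, and $w\ge0$,
\[ \sum_{|P|=p^e}|P:P'|^w\le p^{\Psi_w(e)+O(e^{8/3})}. \]
\end{lem}

\begin{proof}
Write $|P:P'|=p^d$ and $|P'|=p^t$. At $d=2e/3$, the expression maximized in
$\Psi_w(e)$ equals $\frac2{27}e^3+\frac23ew$. So Lemma \ref{lem:quoted}(i) handles
the groups with $d\le2e/3$. It suffices to show that for given $d,t$ with
$t\le d/2$, the number of groups $P$ is at most $p^{d^2t/2+O(e^{8/3})}$.

Put $K=\gamma_3(P)(P')^p$. The $\F_p$-spaces $V=P/P'P^p$ and $V_2=P'/K$ have
dimensions $\rho\le d$ and $u\le t$, say. Commutation induces an alternating
bilinear map $V\times V\to V_2$ whose values span $V_2$. For a subspace $X$ of
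$V$, let $[X,X]$ be the span of the values on $X\times X$. Let $s$ be the least
dimension of an $X$ with $[X,X]=V_2$. If $[X,X]$ has codimension $j$, we can make
it all of $V_2$ by adjoining $2j$ vectors to $X$. Hence
\begin{equation}\label{eq:simsrank}
\dim[X,X]\le u-\tfrac12(s-\dim X)\quad\text{for every $X$},
\end{equation}
and in particular $s\le2u$. There are $O(e^3)$ triples $\rho,u,s$, so we may fix
one.

\emph{Step 1: the choices for $P/K$.} Lift the generators in a cyclic
decomposition of $P/P'$ to $x_1,\dots,x_\rho\in P/K$. The group $P/K$ is
determined by the type of $P/P'$, one power relation for each $x_i$, and the
commutators $[x_i,x_j]\in V_2$. The first two items can be chosen in $p^{O(e^2)}$
ways. Split the $x_i$ into $O(e^{1/3})$ blocks, each of size $O(e^{2/3})$. By
\eqref{eq:simsrank}, the commutators within the union of any two blocks span a
space of dimension at most $u-s/2+O(e^{2/3})$. All these spaces can be specified
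in $p^{O(e^{8/3})}$ ways. So the number of choices for $P/K$ is at most
\begin{equation}\label{eq:step1}
p^{\frac12d^2(u-s/2)+O(e^{8/3})}.
\end{equation}

\emph{Step 2: a small subgroup carries $P'$.} There is an $s$-generator subgroup
$J_0$ with $J_0'K=P'$. As $K/\gamma_3(P)$ is the Frattini subgroup of
$P'/\gamma_3(P)$, we have $J_0'\gamma_3(P)=P'$. Let $\mathfrak g$ be the graded
Lie ring $\bigoplus_i\gamma_i(P)/\gamma_{i+1}(P)$, and let $\mathfrak h$ be the
subring generated by the image of $J_0$ in $\mathfrak g_1$. Then
$\mathfrak h_2=\mathfrak g_2$. If $\mathfrak h_k=\mathfrak g_k$ for some $k\ge2$,
the Jacobi identity gives
\[ \mathfrak g_{k+1}=[[\mathfrak h_{k-1},\mathfrak h_1],\mathfrak g_1]
\subseteq[\mathfrak g_k,\mathfrak h_1]+[\mathfrak h_{k-1},\mathfrak g_2]
\subseteq\mathfrak h_{k+1}. \]
Therefore $J_0'=P'$.

\emph{Step 3: from $P/K$ to $P$.} We pass from $P/K$ to $P$ by $t-u$ central
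extensions, each with kernel of order $p$ lying in the derived subgroup. Let $Q$
be one of the groups to be extended, and fix a presentation $Q=F/R$ with $F$ free
of rank $\rho$. Put $D=F/R^p[R,F]$ and $Y=R/R^p[R,F]$. Then $D$ is a finite
$p$-group, and $Y$ is central and elementary abelian. The next extension is the
quotient of $D$ by a subgroup of index $p$ in $Y$, so there are at most $|Y|$
possibilities for it. The abelian groups $D/D'$ and $D'/\gamma_3(D)$ can be
generated by $\rho$ and $\binom\rho2$ elements, respectively, so
\[ |Y|\le p^{\rho+\binom\rho2}|\gamma_3(D)|. \]
Let $J$ be the preimage in $D$ of an $s$-generator subgroup of $Q$ with derived
subgroup $Q'$, which exists by Step 2. Put $N_0=D'Y=J'Y$. Then $J\ge N_0$, so $J$
is normal in $D$. By the three subgroups lemma,
\[ \gamma_3(D)=[J',D]\le[D,J,J]\le[N_0,J]. \]
Choose normal subgroups $N_0>N_1>\dots>N_k=Y$ of $D$ with factors of order $p$;
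here $k\le t$. Since $[N_i,J]\le N_{i+1}$, the group $J$ centralizes
$[N_i,J]/[N_{i+1},J]$. Thus commutation induces a bilinear map from
$N_i/N_{i+1}\times J/Y$ whose values generate that quotient. The quotient
therefore has order at most $p^s$. As $[Y,J]=1$, we get $|\gamma_3(D)|\le p^{st}$.

Each of the $t-u$ extensions can thus be made in at most $p^{d^2/2+d+st}$ ways.
Together with \eqref{eq:step1}, this bounds the number of $P$ by
\[ p^{\frac12d^2t-s(\frac14d^2-t^2)+O(e^{8/3})}. \]
Since $t\le d/2$, the lemma follows.
\end{proof}

Let $g=g(n)$ be $n$ divided by the product of its passive primes. Let $f=f(n)$ be
the largest divisor of $n$ that is a product of orders of nonabelian simple
groups, the empty product being allowed. Put
\[ Z(n)=\log(fg),\qquad W(n)=\sum_{p\mid n}e_pw_p\log p. \]

\begin{lem}\label{lem:compare}
For every $n$,
\begin{equation}\label{eq:upper}
\log G(n)\le\sum_{p\mid g}\bigl(\Psi_{w_p}(e_p)+O(e_p^{8/3})\bigr)\log p+O(Z(n)^2).
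\end{equation}
Moreover, $\log G(n)=W(n)+O(Z(n)^3)$.
\end{lem}

\begin{proof}
Let $\Gamma$ have order $n$, and let $v\le f$ be the product of the orders of its
nonabelian composition factors. Let $b$ be the product of the passive primes not
dividing $v$. By Lemma \ref{lem:split}, $\Gamma\cong C_b\rtimes H$ with
$|H|\le fg$. If $P_p$ is a Sylow $p$-subgroup of $H$, then
\[ |\Hom(H,U(b))|\le\prod_{p\mid g}|P_p:P_p'|^{w_p}, \]
because $w_p=0$ for passive $p$. By Lemma \ref{lem:quoted}(iii), there are
$\exp(O(Z(n)^2))$ choices for $v$ and $H$ once the $P_p$ with $p\mid g$ are given.
Summing over the $P_p$ by Lemma \ref{lem:pgroups} yields \eqref{eq:upper}. Since
$\Psi_w(e)\le e^3+ew$, it follows that $\log G(n)\le W(n)+O(Z(n)^3)$.

In the other direction, Lemma \ref{lem:split}(ii) gives
\[ G(n)\ge\frac{|\Hom(E_g,U(n/g))|}{|\Aut(E_g)|}
\ge\prod_{p\mid g}p^{\,e_p(w_p-\omega(g))-e_p^2}, \]
where $\omega$ counts distinct prime factors. So $\log G(n)\ge W(n)-O(Z(n)^2)$.
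\end{proof}

\begin{lem}\label{lem:tail}
Let $g_1$ be the largest divisor of $n$ composed of primes at most $L^2$. For all
$\xi\ge0$,
\[ \Pr(\log g_1>\xi)\ll e^{-\xi/\log L}\qquad\text{and}\qquad
\Pr(Z(n)>\xi)\ll e^{-\xi/(4\log L)}. \]
\end{lem}

\begin{proof}
Take $\eta=1/\log L$. By Lemma \ref{lem:moments}(iii), the mean of $g_1^\eta$ is
at most $\exp(O(\eta\sum_{p\le L^2}(\log p)/p))\ll1$. This proves the first bound.

Let $g_2$ be the squarefull part of $n$, and put
$R(m)=\prod_{r^i\mid m,\ i\ge1}(r^i-1)$. Let $g_3$ be the product of the primes
$q\parallel n$ dividing $R(g_2)$. Let $g_4$ be the product of the primes $p>L^2$
dividing $n$ with $w_p\ge1$. Then $g\mid g_1g_2g_3g_4$. It is enough to show that
each of $f$, $g_2g_3$, and $g_4$ exceeds $e^\xi$ with probability $O(e^{-\xi/8})$.

By Lemma \ref{lem:quoted}(iv), $\sum v^{-1/2}$ converges when $v$ runs over
products of orders of nonabelian simple groups. So
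$\Pr(f>e^\xi)\le\sum_{v>e^\xi}1/v\ll e^{-\xi/2}$.

The integer $R(m)$ has $O((\log2m)^2)$ prime factors. Hence the mean of
$(g_2g_3)^{1/4}$ is at most
\[ \sum_{m\text{ squarefull}}m^{-3/4}\prod_{q\mid R(m)}(1+q^{-3/4})
\le\sum_{m\text{ squarefull}}m^{-3/4}\exp\bigl(O(\sqrt{\log2m})\bigr)\ll1. \]

Finally, for each $p\mid g_4$ choose a prime $q(p)\mid n$ with
$q(p)\equiv1\pmod p$. As $q(p)>p$, the edges joining $p$ to $q(p)$ form a forest,
which can be properly $2$-colored. So $g_4$ has a divisor $d\ge g_4^{1/2}$ such
that $q(p)\nmid d$ for all $p\mid d$. Grouping the primes of $d$ by the value of
$q(p)$, we find that $n$ is divisible by a product $\prod_jd_jq_j$, in which
$d=\prod_jd_j$, each $d_j>L^2$, and the $q_j\equiv1\pmod{d_j}$ are distinct
primes. By Lemma \ref{lem:AP},
\begin{align*}
\Pr(g_4>e^\xi)&\le e^{-\xi/8}\prod_{m>L^2}\ \prod_{\substack{q\le x\\ q\equiv1\ (\mathrm{mod}\ m)}}
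\left(1+\frac{1}{m^{3/4}q}\right)\\
&\le e^{-\xi/8}\exp\Bigl(O\Bigl(L\sum_{m>L^2}\frac{1}{m^{3/4}\phi(m)}\Bigr)\Bigr)
\ll e^{-\xi/8}.\qedhere
\end{align*}
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}
\subsection{Outline}\label{sec:outline}
For typical $n=ab$, we express $G(n)$ exactly as a sum of orbit counts, one for
each group $H$ of order $a$. Each prime dividing $a$ divides $q-1$ for many
$q\mid b$. This forces the term $H=E_a$ to dominate, and forces $\Aut(E_a)$ to act
almost freely.

Put $y=L^{1-\epsilon}$. We claim that all but $O(x/L^{1-2\epsilon})$ integers
$n\le x$ have the following properties:
\begin{enumerate}
\item $b$ is squarefree, and $\log a\le(\log L)^2$;
\item no prime $q\mid b$ divides $r^i-1$ for a prime power $r^i>1$ dividing $a$;
\item no prime $q\mid b$ divides the order of a nonabelian simple group whose
order divides $n$;
\item there are no primes $p,q,r$ dividing $b$ with $p\mid q-1$ and $q\mid r-1$;
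\item $w_q=0$ for every prime $q>L^2$ dividing $n$;
\item for every $p\le y$, at least $L/(2p)$ primes $q>L^2$ dividing $n$ satisfy
$p\parallel q-1$.
\end{enumerate}
Property (i) fails with probability $O(1/y)$, by Lemma \ref{lem:tail} and the
bound $\sum_{p>y}p^{-2}\ll1/y$. If (ii) fails then $i\ge2$, so the probability is
at most
\[ \sum_{r,\ i\ge2}\frac1{r^i}\sum_{\substack{q\mid r^i-1\\ q>y}}\frac1q
\ll\frac1y\sum_{r,\ i\ge2}\frac{\log r^i}{r^i}\ll\frac1y. \]
A simple group violating (iii) has more than $q$ Sylow $q$-subgroups, so its order
exceeds $y^2$. By Lemma \ref{lem:quoted}(iv), (iii) fails with probability
$O(y^{-4/3})$. By Lemma \ref{lem:AP}, the probabilities that (iv) and (v) fail
are, respectively,
\[ \ll\sum_{p>y}\frac1p\sum_{q\equiv1\ (\mathrm{mod}\ p)}\frac{L}{q^2}\ll\frac{L}{y^2}
\qquad\text{and}\qquad\ll\sum_{q>L^2}\frac{L}{q^2}\ll\frac1L. \]
For $p\le y$, apply Lemma \ref{lem:AP} with the moduli $p$ and $p^2$. It shows
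that the primes $q\in(L^2,x]$ with $p\parallel q-1$ have reciprocal sum
$(L+O(\log L))/p$. By Lemma \ref{lem:moments}(ii), (vi) fails with probability
$O(y\exp(-L^\epsilon/21))$. This proves the claim. From now on $n$ satisfies
(i)--(vi).

\subsection{Parametrizing the groups of order $n$}
Write $b=cb'$, where $c$ is the product of the primes $q\mid b$ with $w_q\ge1$. By
(i) and (ii), the primes dividing $b'$ are passive in $n$. By (iv) as well, the
primes dividing $c$ are passive in $ac$. In view of (iii), two applications of
Lemma \ref{lem:split} show that every group of order $n$ has the form
\[ \Gamma=C_{b'}\rtimes K,\qquad K=C_c\rtimes H,\qquad|H|=a. \]
Let $c_0$ be the product of the primes $q\mid c$ for which $H$ centralizes $C_q$.
Then $K/K'=H/H'\times C_{c_0}$, with factors of coprime orders. So an action of
$K$ on $C_{b'}$ is a pair consisting of a map $H\to U(b')$ and a map
$C_{c_0}\to U(b')$.

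For $q\mid b$, let $X_q(H)$ be the disjoint union of $\Hom(H,\F_q^\times)$ and the
set of subgroups of order $q$ in $U(b')$. By (iv), every prime $r\mid n$ with
$r\equiv1\pmod q$ divides $b'$. Hence the number of these subgroups is
\[ \ell_q:=\frac{q^{w_q}-1}{q-1}. \]
Attach to $\Gamma$ an element of $X(H):=\prod_{q\mid b}X_q(H)$ as follows. If
$q\mid c_0$ and $C_q$ acts nontrivially on $C_{b'}$, record its image in $U(b')$.
For every other $q\mid b$, record the action of $H$ on $C_q$.

Every element of $X(H)$ arises in this way. The element determines $K$, and it
determines the action of $K$ on $C_{b'}$ up to an automorphism of the direct
factor $C_{c_0}$ of $K$. So it determines $\Gamma$. Conversely, $C_{b'}$ and $C_c$
are normal Hall subgroups of $\Gamma$ and $K$. Thus $\Gamma$ determines $H=K/C_c$
up to isomorphism, and determines the element of $X(H)$ up to $\Aut(H)$. Here
$\Aut(H)$ acts on homomorphisms by composition and fixes each subgroup of $U(b')$.
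We conclude that
\begin{equation}\label{eq:exact}
G(n)=\sum_{|H|=a}\#\bigl(X(H)/\Aut(H)\bigr).
\end{equation}

\subsection{Denouement}
Let $E=E_a$. Then $|\Hom(E,\F_q^\times)|=h_q$, so that
\[ |X(E)|=\prod_{q\mid b}(h_q+\ell_q),\qquad
|\Aut(E)|=\prod_{p^e\parallel a}|\GL_e(\F_p)|. \]
For every $H$ of order $a$ and every $q\mid b$, we have
$|\Hom(H,\F_q^\times)|\le h_q$. If $H\not\cong E$, then for some $p\mid a$ the
$p$-rank of $H/H'$ is less than $e_p$. For each of the primes $q$ supplied by (vi)
for this $p$, we then have $|\Hom(H,\F_q^\times)|\le h_q/p$, while $\ell_q=0$ by
(v). As $L/(2p)\ge L^\epsilon/2$,
\[ |X(H)|\le2^{-L^\epsilon/2}|X(E)|. \]
Similarly, a nontrivial automorphism of $E$ acts nontrivially on the Sylow
$p$-subgroup for some $p$. It fixes at most $h_q/p$ elements of
$\Hom(E,\F_q^\times)$ whenever $q\equiv1\pmod p$. So it fixes at most
$2^{-L^\epsilon/2}|X(E)|$ elements of $X(E)$.

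Count the orbits on $X(E)$ by the Cauchy--Frobenius lemma, and bound the other
terms of \eqref{eq:exact} by $|X(H)|$. This gives
\[ G(n)=\frac{|X(E)|}{|\Aut(E)|}
\Bigl(1+O\bigl(2^{-L^\epsilon/2}\,G(a)\,|\Aut(E)|\bigr)\Bigr). \]
By (i) and \eqref{eq:crude}, $G(a)|\Aut(E)|\le\exp(O((\log L)^6))$. The relative
error is therefore $O(e^{-L^\epsilon/4})$, and the same bound holds for the
proportion of groups with $H\not\cong E$. When $H\cong E$, the subgroup
$C_{c/c_0}$ lies in $K'$ and so centralizes $C_{b'}$. Then
$\Gamma\cong C_{b/c_0}\rtimes(C_{c_0}\times E)$. This proves Theorem
\ref{thm:main}.

To deduce \eqref{eq:simple}, discard the $n\le\sqrt x$, those with a prime factor
in $(L^{1-\epsilon},L^{1+\epsilon}]$, and those with a prime factor
$q>L^{1+\epsilon}$ for which $w_q\ge1$. For small $\epsilon$, this removes a
proportion at most $3\epsilon+o(1)$, by Mertens' theorem and Lemma \ref{lem:AP}.
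For the remaining $n$, all the $\ell_q$ vanish and
$\prod_{q\mid b}h_q=\prod_{p^e\parallel a}p^{ew_p^*(n)}$. Now let $\epsilon\to0$.

\section{Proof of Theorem \ref{thm:large}}\label{sec:large}
Write $\Psi=\Psi_L$. Replacing $d$ by $\lambda d$ in \eqref{eq:Psi} shows that
\begin{equation}\label{eq:scale}
\Psi(\lambda B)\ge\lambda\Psi(B)\qquad(\lambda\ge1,\ B\ge0).
\end{equation}
In particular, the continuous function $\Psi$ is strictly increasing, so $A$ is
well defined. Also
\begin{equation}\label{eq:size}
\max\{BL,\tfrac2{27}B^3\}\le\Psi(B)\le BL+\tfrac2{27}B^3.
\end{equation}
Our hypotheses on $T$ thus imply that $A\to\infty$ and $2^A\le x^{0.975}$. Fix
$\delta\in(0,\frac1{100})$.

\subsection{The lower bound}
Let $m=\lceil(1+\delta)A\rceil$, so that $2^m\le x^{0.99}$. By the
Hardy--Ramanujan theorem, there are $\gg x/2^m$ odd integers $b\le x/2^m$ with
$\omega(b)\ge(1-\delta/2)L$. We show that $G(2^mb)>T$ for each of them.

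If $|P|=2^m$ and $P$ has a quotient $C_2^{\,d}$, then
$|\Hom(P,U(b))|\ge2^{d\omega(b)}$, while $|\Aut(P)|\le2^{m^2}$. By Lemmas
\ref{lem:quoted}(ii) and \ref{lem:split}(ii),
\[ \frac{\log G(2^mb)}{\log2}\ge\tfrac12d^2(m-d)+d\omega(b)-3m^2\qquad(1\le d\le m). \]
Take $d$ within $1$ of the point where the maximum defining $\Psi(m)$ is attained.
By \eqref{eq:scale} and \eqref{eq:size}, the right side is at least
\[ (1-\delta/2)\Psi(m)-O(m^2+L)\ge\bigl((1-\delta/2)(1+\delta)-o(1)\bigr)\Psi(A)>\Psi(A). \]
So $\gg x\,2^{-(1+\delta)A}$ integers $n\le x$ have $G(n)>T$.

\subsection{The upper bound}
Let $M=\lceil3/\delta\rceil$. Let $k$ be the product of the prime powers
$p^{e_p}\parallel n$ for which $p\le M$ or $e_p\ge M$. We claim that with
probability $1-O(2^{-(1-6\delta)A})$, all of the following hold:
\begin{enumerate}
\item $Z(n)\le4A\log L$;
\item $w_p\le(1+\delta)L/(p-1)+O(A+\log L)$ for every $p\mid n$;
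\item $\sum_{p>M}e_p(\log p)/(p-1)\le\delta A$;
\item $k\le2^{(1-5\delta)A}$.
\end{enumerate}
For (i), use Lemma \ref{lem:tail}. For (ii), let $\mu_p$ be the sum of $1/q$ over
the primes $q\le x$ with $q\equiv1\pmod p$, so that $\mu_p=L/(p-1)+O(1)$. Apply
Lemma \ref{lem:moments}(i) with $X=x/p$ and $\lambda=1+\delta$. Since
$(1+\delta)\log(1+\delta)\ge\delta$, it gives
\[ \Pr\bigl(p\mid n,\ w_p>(1+\delta)\mu_p+s\bigr)\le\frac{(1+\delta)^{-s}}{p}. \]
With $s=(A+\log L)/\log(1+\delta)$, the sum over $p\le x$ is $O(e^{-A})$. For
(iii), apply Lemma \ref{lem:moments}(iii) with $\eta_p=1/(\delta(p-1))$ for $p>M$
and $\eta_p=0$ otherwise. The resulting product converges, so (iii) fails with
probability $O(e^{-A})$. For (iv), note that $\sum k^{-2/M}$ converges when taken
over all possible values of $k$. Hence $\Pr(k>X)\ll X^{-1+2/M}$. This proves the
claim.

Suppose that $n$ satisfies (i)--(iv). By (iv), every $e_p$ is $O(A)$. Insert (ii)
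into \eqref{eq:upper}, using $\Psi_{w+w'}(e)\le\Psi_w(e)+ew'$ and
$\sum_{p\mid g}e_p\log p\le4A\log L$. We obtain
\begin{equation}\label{eq:nearly}
\log G(n)\le(1+\delta)\sum_{p\mid g}\Psi_{L/(p-1)}(e_p)\log p
+O\bigl(A^{8/3}(\log L)^2\bigr).
\end{equation}
The error term is $o(A^3)$ if $A\ge L^{1/2}$, and is $o(AL)$ otherwise. In both
cases it is $o(\Psi(A))$.

Put $B=(1-5\delta)A$. For $p\mid k$ we have $e_p\le B$, and so
$\Psi(e_p)\le e_p\Psi(B)/B$ by \eqref{eq:scale}. These primes therefore contribute
to the sum in \eqref{eq:nearly} at most
\[ \frac{\Psi(B)}{B}\log k\le\Psi(B)\log2\le(1-5\delta)\Psi(A)\log2. \]
The other primes have $p>M$ and $e_p<M$, so that
$\Psi_{L/(p-1)}(e_p)\le M^2e_p+Le_p/(p-1)$. By (i) and (iii), they contribute at
most
\[ 4M^2A\log L+\delta AL\le(\delta+o(1))\Psi(A). \]
Since $\log T=\Psi(A)\log2$, we conclude that
\[ \log G(n)\le\Bigl((1+\delta)\Bigl(1-5\delta+\frac{\delta}{\log2}\Bigr)+o(1)\Bigr)\log T
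<\log T. \]
Thus only $O(x\,2^{-(1-6\delta)A})$ integers $n\le x$ have $G(n)>T$. As $\delta$
was arbitrary, Theorem \ref{thm:large} follows.

\section{Proofs of Theorems \ref{thm:bulk} and \ref{thm:small}}\label{sec:rest}
\subsection{The normal and average sizes of $\log G(n)$}
By Lemma \ref{lem:tail}, $Z(n)^3$ has mean $O((\log L)^3)$. By Lemma
\ref{lem:compare}, the same is true of $|\log G(n)-W(n)|$. Now
\begin{equation}\label{eq:Wsum}
\sum_{n\le x}W(n)=\sum_{p,\ j\ge1}\log p\sum_{q\equiv1\ (\mathrm{mod}\ p)}
\left\lfloor\frac{x}{p^jq}\right\rfloor.
\end{equation}
The inner sum has at most $x/p^{j+1}$ nonzero terms. By Lemma \ref{lem:AP}, it is
always $O(xL/p^{j+1})$, and for $p^j\le\sqrt x$ it equals
\[ \frac{xL}{p^j(p-1)}+O\Bigl(\frac{x\log p}{p^{j+1}}\Bigr). \]
Hence \eqref{eq:Wsum} is $xL\sum_p(\log p)/(p-1)^2+O(x)$. This proves the last
assertion of Theorem \ref{thm:bulk}.

The same bound shows that the primes $p>M$ contribute $O(1/M)$ to the mean of
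$W(n)/L$. They also contribute $O(1/M)$ to the mean of $\sum_pe_p(\log p)/(p-1)$.
For each fixed $p$, the Tur\'an--Kubilius inequality shows that $w_p/L\to1/(p-1)$
in probability. Letting $x\to\infty$ and then $M\to\infty$ gives the first
assertion.

For fixed $M$, the exponents $e_p$ with $p\le M$ converge jointly in distribution
to independent variables $\xi_p$ with $\Pr(\xi_p=j)=(1-1/p)p^{-j}$ for $j\ge0$. So
$\log G(n)/\log\log n$ converges in distribution to $\sum_p\xi_p(\log p)/(p-1)$.
This series converges almost surely. Since $\prod_p(1-1/p)=0$, L\'evy's theorem on
sums of independent discrete variables shows that its law is continuous. Theorem
\ref{thm:bulk} follows.

\subsection{Small values of $G(n)$}
Fix $\delta\in(0,\frac12)$, and note that $z\le2L$. By the sieve of Eratosthenes
and Mertens' theorem, the probability that $n$ has no prime factor up to
$z^{1\pm\delta}$ is
\begin{equation}\label{eq:rough}
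\frac{e^{-\gamma}+o(1)}{(1\pm\delta)\log z}.
\end{equation}

Suppose that $p\mid n$ and $w_p\ge1$. The group $U(n/p^{e_p})$ has at least
$2^{w_p-1}$ subgroups of order $p$, and each is the image of a map from the cyclic
group of order $p^{e_p}$. So $G(n)\ge2^{w_p-1}$, by Lemma \ref{lem:split}(ii). By
Lemmas \ref{lem:AP} and \ref{lem:moments}(ii), with probability
$1-O(z\exp(-z^\delta/40))$ we have
\[ w_p\ge\frac{L}{2p}\ge\tfrac12z^\delta\log(2T)\quad\text{for every }p\le z^{1-\delta}. \]
When this holds and $n$ has a prime factor up to $z^{1-\delta}$, it follows that
$G(n)>T$. Hence $\Pr(G(n)\le T)$ is at most \eqref{eq:rough} with the minus sign.

Now consider the $n$ with no prime factor up to $z^{1+\delta}$. All but $O(x/z)$
of them are squarefree. For squarefree $n$, \eqref{eq:holder} gives
\[ G(n)\le\prod_{p\mid n}\Bigl(1+\frac{p^{w_p}-1}{p-1}\Bigr)\le e^{W(n)}. \]
By the bound following \eqref{eq:Wsum}, the primes $p>z^{1+\delta}$ contribute
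$O(L/z^{1+\delta})=O(z^{-\delta}\log(2T))$ to the mean of $W(n)$. So all but
$O(x/z^\delta)$ of the integers under consideration have $G(n)<\sqrt{2T}$. As
$G(n)$ is an integer and $T\ge1$, this implies $G(n)\le T$. Hence
$\Pr(G(n)\le T)$ is at least \eqref{eq:rough} with the plus sign. Letting
$\delta\to0$ proves Theorem \ref{thm:small}.

\end{document}
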